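\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1: #2.}}

\title[A short proof of stability for the AFL bound]{A short proof of stability and exact structure for the Alon--Frankl--Lov\'asz bound}
\author{Claude}
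\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kan, Lu and Yuan recently proved stability for the
Alon--Frankl--Lov\'asz bound on monochromatic matchings in
$q$-coloured complete $r$-uniform hypergraphs, and characterized
the extremal colourings of large order. We give a short elementary
proof of both theorems, with no regularity lemma, linear programming
duality or passage to a limit. The covering weights are the expected
increments of the matching number along a random ordering of the
vertices, and their rigidity is read off from one set of $r+q-1$
vertices. Both theorems follow from a single formula for the
matching numbers of a near-extremal colouring, which also gives
stability with a linear error term.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A basic question of Ramsey theory asks how many disjoint edges of
one colour must appear when a complete hypergraph is coloured.
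A colour class can be dense and still have only small matchings,
provided that each of its edges uses several vertices of some scarce
set. The best colourings apply this device to all colours at once.
This paper concerns the converse, that every optimal or nearly
optimal colouring is essentially of this kind.

Fix integers $r,q\ge2$, and let $V$ be a set of $n\ge r$ vertices.
A \emph{colouring} is a map $\chi:\binom Vr\to[q]=\{1,\ldots,q\}$,
and $H_i$ is the $r$-uniform hypergraph, or $r$-graph, formed on $V$
by the edges of colour $i$. We denote by $\nu(H)$ the largest number
of edges in a matching of $H$. Let
\[
 L=r+q-1,\qquad k=\floor{\frac{n+q-1}{L}},\qquad
 m=k+1,\qquad D=Lm-q-n,
\]
so that $0\le D\le L-1$. Alon, Frankl and Lov\'asz~\cite{AFL}
proved that every colouring satisfies
\begin{equation}\label{eq:AFL}
 \max_{i\in[q]}\nu(H_i)\ge k.
\end{equation}
A colouring attaining this bound is \emph{extremal}.

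The bound contains both the theorem of Cockayne and
Lorimer~\cite{CL} for graphs, in its diagonal case, and Lov\'asz's
solution of Kneser's conjecture~\cite{Lovasz}. Gishboliner, Glock,
Michaeli and Sgueglia~\cite{GGMS} raised the problem of describing
the extremal and near-extremal colourings, and Kan, Lu and
Yuan~\cite{KLY} solved it for large $n$. Our purpose is to give a
simpler proof of their two theorems.

\subsection{Threshold colourings}
Let $\cC_{r,q}$ be the set of vectors $c=(c_1,\ldots,c_q)$ of
positive integers with sum $L$. For these vectors
$\sum_i(c_i-1)=r-1$, and in particular $c_i\le r$.

\begin{definition}\label{def:threshold}
Fix $c\in\cC_{r,q}$ and a partition $V=W_1\sqcup\cdots\sqcup W_q$,
with empty parts allowed. Colour $i$ is \emph{eligible} for an edge
$e$ if $|e\cap W_i|\ge c_i$. An edge is \emph{violating} if its own
colour is not eligible for it. The family $\cE_{r,q}(V)$ of
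\emph{threshold colourings} consists of the colourings that have no
violating edge for some $c$ and some partition with
$|W_i|\le c_im-1$ for all $i$.
\end{definition}

Since $\sum_i(c_i-1)<r$, every edge has an eligible colour.
The \emph{capacities} $c_im-1$ add up to $n+D$, so threshold
colourings exist for every $c$.

Given a colouring, a vector $c$ and a partition as above, let $\cF_i$
be the family of violating edges of colour $i$. The \emph{deficit}
of $e\in\cF_i$ is the positive integer $c_i-|e\cap W_i|$. Let
\[
 d_i=\max\Bigl\{\sum_{e\in M}\bigl(c_i-|e\cap W_i|\bigr):
 M\subseteq\cF_i\text{ is a matching, possibly empty}\Bigr\}.
\]
If $N$ is any matching of colour $i$, then
$\sum_{e\in N}(c_i-|e\cap W_i|)\le d_i$, because only violating edges
give positive terms. Hence $c_i|N|\le|W_i|+d_i$, and we always have
\begin{equation}\label{eq:upper}
 \nu(H_i)\le\floor{\frac{|W_i|+d_i}{c_i}}.
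\end{equation}
In particular, threshold colourings are extremal.

\subsection{The results}
Write $\dist(\chi,\cE_{r,q}(V))$ for the least number of edges that
must be recoloured to turn $\chi$ into a threshold colouring.
The next two statements are the main results of~\cite{KLY}.

\begin{theorem}[Stability]\label{thm:stability}
Given $\eps>0$, one can find $\mu>0$ and $n_0$, depending only on
$r,q,\eps$, with the following property. If $n\ge n_0$ and
$\max_i\nu(H_i)\le(1+\mu)n/L$, then
$\dist(\chi,\cE_{r,q}(V))\le\eps n^r$.
\end{theorem}

\begin{theorem}[Extremal colourings]\label{thm:exact}
Let $n$ be sufficiently large in terms of $r$ and $q$. A colouring
is extremal if and only if, for some $c\in\cC_{r,q}$, some partition
$V=W_1\sqcup\cdots\sqcup W_q$ and some nonnegative integers
$s_1,\ldots,s_q$ with sum $D$,
\begin{equation}\label{eq:normal}
 |W_i|=c_im-1-s_i\quad\text{and}\quad d_i\le s_i\qquad(i\in[q]).
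\end{equation}
The condition $d_i\le s_i$ need only be tested on matchings of at
most $s_i+1\le L$ edges. The ``if'' direction is valid for all
$n\ge r$.
\end{theorem}

We deduce both from the fact that, near the extremal value, the
trivial bound~\eqref{eq:upper} is attained in every colour.

\begin{theorem}[Matching formula]\label{thm:formula}
There are $\mu_0>0$ and $n_1$, depending only on $r,q$, such that
the following holds. If $n\ge n_1$ and
$\max_i\nu(H_i)\le(1+\mu_0)n/L$, then some $c\in\cC_{r,q}$ and some
partition $V=W_1\sqcup\cdots\sqcup W_q$ satisfy
\[
 \nu(H_i)=\floor{\frac{|W_i|+d_i}{c_i}}\qquad(i\in[q]).
\]
\end{theorem}

The deduction gives more than Theorem~\ref{thm:stability}.
Under the hypotheses of Theorem~\ref{thm:formula}, if
$\max_i\nu(H_i)=k+t$, then $\chi$ agrees with a threshold colouring
after the removal of at most $(r+1)L(t+1)$ vertices. Thus $\mu$ may
be taken linear in $\eps$ for small $\eps$. All constants in the
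paper are effectively computable, though we do not estimate them.

\subsection{Related work and proof strategy}
The extremal colourings of graphs were described by Xu, Yang and
Zhang~\cite{XYZ}. For hypergraphs, the proof in~\cite{KLY} builds on
the topology-free proof of~\eqref{eq:AFL} for large $n$ by Liu,
Turevskii, Wang and Yan~\cite{LTWY}. Both papers obtain covering
weights from weak hypergraph regularity and linear programming
duality, show that the weights are rigid, and finish by completing
matchings. In~\cite{KLY}, rigidity is proved for a weak limit of
empirical measures, using a supporting hyperplane and
Carath\'eodory's theorem, and the exact result needs a second
argument along a sequence of counterexamples. Keevash and
Michaeli~\cite{KM} avoid regularity in their asymptotic extension
of~\eqref{eq:AFL} to sparse hosts, relying instead on duality,
Kahn's matching theorem~\cite{Kahn} and the
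Alon--Frankl--Lov\'asz theorem itself.

We keep the three stages of~\cite{KLY,LTWY}, but the first two are
carried out differently. To obtain the weights, reveal the vertices
in random order, and give each vertex the probability that its
arrival increases the matching number. The weights add up to exactly
$\nu(H)$, and one variance computation shows that they nearly cover
almost every edge. This replaces the regularity lemma, the reduced
hypergraph, duality and the lifting of fractional matchings.
The weights are the Shapley value~\cite{Shapley} of the function
$P\mapsto\nu(H[P])$, written in the form due to Owen~\cite{Owen}.
The principle that, in a large game, the value of a small group is
nearly the sum of the values of its members is due to Wooders and
Zame~\cite{WZ}. Lemma~\ref{lem:marginal} is a quantitative instance
with a direct proof. An approximate cover of the same kind was
obtained through regularity by Cao, Liu and
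Zhang~\cite[Lemma~3.2]{CLZ}.

For rigidity, we count fractional coordinates at an extreme point of
a polytope, as in the method of Beck and Fiala~\cite{BF}. This gives
$L$ vertices of total weight at most about one in every colour.
Deleting $q-1$ of them at a time shows that they split into $q$
groups, and the group sizes are the thresholds $c_i$.

The remaining ingredients are not new. Rounding the weights and
setting aside their rare values comes from~\cite{LTWY}. The last
stage, which covers exceptional vertices greedily and then switches,
follows~\cite{LTWY} and~\cite[Section~4]{KLY}. The one change of
substance is that we prescribe a matching of small linear size
rather than bounded size. A single application then yields both
theorems.

Section~\ref{sec:rigidity} proves rigidity,
Section~\ref{sec:weights} constructs the weights, and
Section~\ref{sec:formula} proves the three theorems. The only outside
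result we use is~\eqref{eq:AFL}, and only to conclude that a colouring
with $\max_i\nu(H_i)\le k$ is extremal.

Constants implicit in $O(\cdot)$ depend on $r$ and $q$ alone.
We write $w(S)=\sum_{v\in S}w(v)$ for a function $w$ on $V$,
abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$,
and let $V(M)$ be the set of vertices covered by a matching $M$.

\section{Rigidity of weights that cover every edge}\label{sec:rigidity}

In a threshold colouring, the natural weights for colour $i$ are
$1/c_i$ on the $i$th part and zero elsewhere. The following lemma
shows that any equally economical system of weights is close to one
of these.

\begin{lemma}[Rigidity]\label{lem:rigidity}
Let $0<\eps\le1/(4L^2)$ and $n\ge1/\eps$. Suppose that
$w_1,\ldots,w_q:V\to[0,\infty)$ satisfy
\begin{equation}\label{eq:cover}
 w_i(V)\le(1+\eps)\frac nL\quad(i\in[q]),\qquad
 \max_iw_i(e)\ge1\quad\bigl(e\in\tbinom Vr\bigr).
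\end{equation}
Then there are $c\in\cC_{r,q}$ and a partition
$V=A_1\sqcup\cdots\sqcup A_q$ such that
\begin{equation}\label{eq:close}
 \sum_{i\in[q]}\sum_{v\in V}
 \bigl|c_iw_i(v)-\one_{A_i}(v)\bigr|=O(\eps n).
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=4L\eps\le1/L$.

\step{1}{find $L$ vertices of small total weight}
Consider the polytope of all $\lambda\in[0,1]^V$ with
$\sum_v\lambda_vw_i(v)\le1-\eps$ for every $i$. It contains the
constant vector with entries $(1-2\eps)L/n$, so it has an extreme
point $\lambda$ with $\sum_v\lambda_v\ge L-\delta/2$.

At most $q$ coordinates of $\lambda$ lie strictly between $0$ and
$1$. Otherwise some nonzero vector supported on these coordinates
would be orthogonal to every $w_i$, and we could move along it in
both directions. At most $r-1$ coordinates equal $1$, since $r$ of
them would give an edge $e$ with $w_i(e)\le1-\eps$ for all $i$.
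Thus the support $G$ of $\lambda$ has at most $q+r-1=L$ vertices.
As $\sum_v\lambda_v\ge L-\delta/2$, we must have $|G|=L$ and
$\lambda_v\ge1-\delta/2$ on $G$. Therefore
\begin{equation}\label{eq:light-set}
 w_i(G)\le\frac{1-\eps}{1-\delta/2}<1+\delta\qquad(i\in[q]).
\end{equation}

\step{2}{split these vertices among the colours}
Deleting at most $q-1$ vertices from $G$ leaves at least $r$
vertices, so by~\eqref{eq:cover} it cannot bring all $q$ weights
below one. On the other hand, if $g_i\in G$ maximizes $w_i$, then
$w_i(G-g_i)<(1-1/L)(1+\delta)<1$. We draw two conclusions.
\begin{enumerate}
\item[(i)] $w_i(G)\ge1$ for every $i$. Otherwise, deleting the
vertices $g_\ell$ with $\ell\ne i$ would bring all weights below one.
\item[(ii)] No $v\in G$ has $w_i(v)\ge\delta$ and $w_j(v)\ge\delta$
with $i\ne j$. Otherwise, by~\eqref{eq:light-set}, deleting $v$ and
the vertices $g_\ell$ with $\ell\notin\{i,j\}$ would do so.
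\end{enumerate}
By~(ii), there is a partition $G=G_1\sqcup\cdots\sqcup G_q$ with
$w_i(v)<\delta$ for all $v\in G\setminus G_i$. By~(i),
$w_i(g_i)\ge1/L\ge\delta$, so $g_i\in G_i$. Hence the numbers
$c_i=|G_i|$ form a vector in $\cC_{r,q}$, and
$c_iw_i(g_i)\ge w_i(G_i)\ge1-L\delta$.
The set $S=G\setminus\{g_1,\ldots,g_q\}$ has $r-1$ vertices.
Using~\eqref{eq:light-set} once more, we get
\begin{equation}\label{eq:gap}
 c_i\bigl(1-w_i(S)\bigr)\ge c_i\bigl(w_i(g_i)-\delta\bigr)
 \ge1-2L\delta\qquad(i\in[q]).
\end{equation}

\step{3}{classify all vertices}
For each $v\notin S$, choose $i$ with $w_i(S+v)\ge1$ and put $v$ in
$A_i$. Then $c_iw_i(v)\ge1-2L\delta$ by~\eqref{eq:gap}. Distribute
$S$ arbitrarily. The $qn$ numbers $c_iw_i(v)-\one_{A_i}(v)$ have sum
$\sum_ic_iw_i(V)-n\le\eps n$, and the negative ones among them have
total absolute value at most $2L\delta n+r$. The left side
of~\eqref{eq:close} is therefore at most
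$\eps n+2(2L\delta n+r)=O(\eps n)$.
\end{proof}

\section{Covering weights from a random ordering}\label{sec:weights}

We first construct weights for a single hypergraph. After rounding,
the weights of the $q$ colour classes satisfy the hypotheses of
Lemma~\ref{lem:rigidity}.

\subsection{Increments of the matching number}

\begin{lemma}[Marginal weights]\label{lem:marginal}
For every $r$-graph $H$ on $V$ there is $z:V\to[0,1]$ with
\[
 z(V)=\nu(H)\qquad\text{and}\qquad
 \sum_{e\in E(H)}\max\{0,1-z(e)\}\le4n^{r-1/2}.
\]
\end{lemma}

\begin{proof}
For $P\subseteq V$, let $f(P)=\nu(H[P])$ be the matching number of
the subhypergraph induced on $P$. Adding one vertex to $P$ increases
$f$ by $0$ or $1$. Choose $p\in(0,1)$ uniformly, and then form a
random set $P$ by including each vertex independently with
probability $p$. Define
\[
 \Delta(Q)=\E\bigl[f(P\cup Q)-f(P\setminus Q)\bigr]
 \quad(Q\subseteq V),\qquad z(v)=\Delta(\{v\})\in[0,1].
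\]
An edge $e$ of $H$ can be added to any matching in $P\setminus e$,
so $\Delta(e)\ge1$.

Give the vertices independent uniform arrival times in $(0,1)$, and
let $P_v$ be the set of vertices arriving before $v$. Then $P_v$ has
the same distribution as $P-v$, so $z(v)=\E[f(P_v+v)-f(P_v)]$.
The sum over $v$ telescopes, giving $z(V)=f(V)=\nu(H)$.
It remains to show that $\Delta(e)$ is close to $z(e)$ on average.

\step{1}{a typical vertex has little influence}
We claim that every $\phi:2^V\to[0,r]$ satisfies
\begin{equation}\label{eq:influence}
 \sum_{u\in V}\bigl|\E\phi(P+u)-\E\phi(P)\bigr|\le2r\sqrt n.
\end{equation}
Let $\sigma_u\in\{-1,1\}$ be the sign of the $u$th difference, and
put $\xi_u=\one_P(u)/p-1$. Write $\E_p$ for expectation given $p$.
For fixed $p$, the set $P+u$ is distributed as $P$ conditioned on
$u\in P$, so $\E_p\phi(P+u)-\E_p\phi(P)=\E_p[\phi(P)\xi_u]$.
Also, the $\xi_u$ are then independent, with mean zero and variance
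at most $1/p$. By the Cauchy--Schwarz inequality, the left side
of~\eqref{eq:influence} equals
\[
 \int_0^1\E_p\Bigl[\phi(P)\sum_u\sigma_u\xi_u\Bigr]\,dp
 \le\int_0^1r\sqrt{n/p}\,dp=2r\sqrt n.
\]
Since $V\setminus P$ has the same distribution as $P$,
inequality~\eqref{eq:influence} also holds with $P-u$ in place of
$P+u$.

\step{2}{$\Delta$ is nearly additive}
Fix $Q$ with $|Q|<r$. The functions $\alpha(P)=f(P\cup Q)-f(P)$ and
$\beta(P)=f(P)-f(P\setminus Q)$ take values in $[0,r]$. Directly from
the definitions,
\[
 \Delta(Q)=\E\alpha(P)+\E\beta(P),\qquad
 \Delta(Q+u)=\E\alpha(P+u)+z(u)+\E\beta(P-u).
\]
Applying Step~1 to $\alpha$ and $\beta$ gives
\begin{equation}\label{eq:additive}
 \sum_{u\in V}\bigl|\Delta(Q+u)-\Delta(Q)-z(u)\bigr|\le4r\sqrt n.
\end{equation}
For an ordered $r$-set $e=(v_1,\ldots,v_r)$, put
$Q_j=\{v_1,\ldots,v_j\}$. Then
\[
 \Delta(e)-z(e)=\sum_{j=1}^{r-1}
 \bigl(\Delta(Q_j+v_{j+1})-\Delta(Q_j)-z(v_{j+1})\bigr).
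\]
Take absolute values and sum over all ordered $r$-sets, bounding the
$j$th term by summing over $v_{j+1}$ first and
using~\eqref{eq:additive}. This yields
\[
 r!\sum_{e\in\binom Vr}|\Delta(e)-z(e)|
 \le(r-1)\,n^{r-1}\cdot4r\sqrt n.
\]
The lemma follows, because $r!\ge r(r-1)$ and $\Delta(e)\ge1$ on the
edges of $H$.
\end{proof}

\subsection{An approximate partition}

\begin{lemma}[Approximate partition]\label{lem:partition}
Let $0<\eps\le1/(16L^3)$, and let $n$ be sufficiently large in terms
of $r,q,\eps$. If $\max_i\nu(H_i)\le(1+\eps)n/L$, then there are
$c\in\cC_{r,q}$ and a partition $V=A_1\sqcup\cdots\sqcup A_q$, with
$|A_i|=c_in/L+O(\eps n)$ for all $i$, for which only $O(\eps n^r)$
edges are violating.
\end{lemma}

\begin{proof}
Let $z_i$ be given by Lemma~\ref{lem:marginal} for $H_i$.

\step{1}{round the weights}
Put $y_i(v)=\eps\ceil{z_i(v)/\eps}+\eps$, so that
$z_i+\eps\le y_i\le z_i+2\eps$. Call an edge $e$ of colour $i$
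\emph{light} if $y_i(e)<1$. Such an edge has $1-z_i(e)>\eps$, so
there are at most $4q\eps^{-1}n^{r-1/2}$ light edges in total.

The vector $(y_1(v),\ldots,y_q(v))$ is the \emph{type} of $v$.
There are at most $T=(1/\eps+2)^q$ types. A vertex is \emph{rare} if
fewer than $\eps n/T$ vertices have its type, so at most $\eps n$
vertices are rare. For every $i$, set $w_i(v)=1$ if $v$ is rare and
$w_i(v)=y_i(v)$ otherwise. Then
\[
 w_i(V)\le\nu(H_i)+3\eps n\le(1+4L\eps)n/L.
\]
Suppose that some edge $e$ has $w_i(e)<1$ for all $i$. Then $e$ has
no rare vertex. Replacing its vertices by vertices of the same types
produces at least $(\eps n/T-r)^r/r!$ edges $e'$ with $y_i(e')<1$
for all $i$. These edges are light whatever their colours, which is
impossible for large $n$. Hence~\eqref{eq:cover} holds with $4L\eps$
in place of $\eps$.

\step{2}{count the violating edges}
Take $c$ and $A_1,\ldots,A_q$ from Lemma~\ref{lem:rigidity}.
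By~\eqref{eq:close},
$|A_i|\le c_iw_i(V)+O(\eps n)\le c_in/L+O(\eps n)$.
Both the $|A_i|$ and the $c_in/L$ add up to $n$, so the corresponding
lower bounds follow. If a violating edge $e$ of colour $i$ is not
light, then $w_i(e)\ge1$ and $|e\cap A_i|\le c_i-1$, whence
\[
 \sum_{v\in e}\bigl(c_iw_i(v)-\one_{A_i}(v)\bigr)\ge1.
\]
Each vertex lies in at most $n^{r-1}$ edges, so~\eqref{eq:close}
allows only $O(\eps n^r)$ such edges. For large $n$, the light edges
add at most $\eps n^r$ more.
\end{proof}

\section{From the approximate partition to the theorems}\label{sec:formula}

We now use Lemma~\ref{lem:partition} with one fixed value of $\eps$
to prove Theorem~\ref{thm:formula}. The other two theorems then
follow by counting.

\subsection{A switching lemma}
The next lemma is a weak form of a theorem of Daykin and
H\"aggkvist~\cite{DH}. We include the cyclic switching proof, which
is also the one used in~\cite{KLY,LTWY}. A \emph{transversal} of
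disjoint sets consists of one vertex from each of them.

\begin{lemma}[Switching]\label{lem:switching}
Let $C_0,\ldots,C_{r-1}$ be disjoint sets of size $h>r$. Suppose
that some of their transversals are declared bad, with every vertex
in fewer than $(h-r)^{r-1}/r$ bad transversals. Then there are $h$
disjoint transversals, none of them bad.
\end{lemma}

\begin{proof}
Among all families of $h$ disjoint transversals, take one with the
fewest bad members, and suppose that its member $e_0$ is bad.
Given a sequence $e_1,\ldots,e_{r-1}$ of distinct other members, let
$e'_s$, for $0\le s<r$, be the transversal that takes its vertex in
$C_b$ from $e_{s-b}$, with indices modulo $r$. The $e'_s$ partition
$e_0\cup\cdots\cup e_{r-1}$. For fixed $s$, the set $e'_s$ always
contains the vertex of $e_0$ in $C_s$, and it determines the
sequence, since its vertex in $C_{s-a}$ identifies $e_a$. Thus fewer
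than $(h-r)^{r-1}$ sequences make some $e'_s$ bad. There are at
least $(h-r)^{r-1}$ sequences, so for one of them no $e'_s$ is bad.
Replacing $e_0,\ldots,e_{r-1}$ by these transversals contradicts
minimality.
\end{proof}

\subsection{Proof of the matching formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Choose $\gamma>0$ sufficiently small in terms of $r,q$, put
$\mu_0=\gamma^3$, and let $n$ be sufficiently large in terms of
$r,q,\gamma$. Lemma~\ref{lem:partition} with $\eps=\gamma^3$ gives
$c$ and $A_1,\ldots,A_q$. Call an edge \emph{bad} if it is violating
for this partition. There are $O(\gamma^3n^r)$ bad edges.

\step{1}{reassign the exceptional vertices}
Let $X$ be the set of vertices in more than $\gamma n^{r-1}$ bad
edges, so that $|X|=O(\gamma^2n)$, and put $B_j=A_j\setminus X$.
A \emph{stem} is an $(r-1)$-set with exactly $c_j-1$ vertices in
$B_j$ for every $j$. Since $|B_j|\ge n/(2L)$, there are at least
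$q\kappa n^{r-1}$ stems, where $\kappa>0$ depends only on $r,q$.
For each $x\in X$, choose a colour $i$ such that $S+x$ has colour
$i$ for at least $\kappa n^{r-1}$ stems $S$, and put $x$ in $X_i$.
The sets $W_i=B_i\cup X_i$ partition $V$, and
\begin{equation}\label{eq:sizes}
 |B_i|=\frac{c_in}{L}+O(\gamma^2n),\qquad
 |W_i|=\frac{c_in}{L}+O(\gamma^2n).
\end{equation}

\step{2}{extend a small matching}
We claim that every matching $M$ of colour $i$ with $|M|\le\gamma n$
satisfies
\begin{equation}\label{eq:extend}
 \nu(H_i)\ge|M|+\floor{\frac{|W_i\setminus V(M)|}{c_i}}.
\end{equation}
Each edge that we add to $M$ will have exactly $c_i$ vertices in
$W_i$, and we shall stop only when fewer than $c_i$ vertices of $W_i$
remain uncovered. This will prove~\eqref{eq:extend}.

For each $x\in X_i\setminus V(M)$ in turn, add an edge $S+x$ of
colour $i$, where $S$ is a stem disjoint from the current matching.
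This is possible because the current matching covers $O(\gamma n)$
vertices, and these meet only $O(\gamma n^{r-1})<\kappa n^{r-1}$
stems. The resulting matching $M'$ covers $X_i$ and has $O(\gamma n)$
vertices.

Now $W_i\setminus V(M')\subseteq B_i$. Put
$h=\floor{|W_i\setminus V(M')|/c_i}$. By~\eqref{eq:sizes}, we have
$h=n/L+O(\gamma n)$ and $|B_j\setminus V(M')|\ge(c_j-1)h$ for every
$j$. We can therefore choose $r$ disjoint sets of size $h$ outside
$V(M')$, with $c_i$ of them inside $B_i$ and $c_j-1$ inside $B_j$
for each $j\ne i$. A transversal of these sets has fewer than $c_j$
vertices in $A_j$ for every $j\ne i$, so it has colour $i$ unless it
is bad. The sets avoid $X$, so each of their vertices lies in at most
$\gamma n^{r-1}<(h-r)^{r-1}/r$ bad edges.
Lemma~\ref{lem:switching} adds $h$ more edges of colour $i$, and the
claim follows.

\step{3}{insert a matching of violating edges}
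Define $\cF_i$ and $d_i$ using the partition $W_1,\ldots,W_q$.
If a matching $M\subseteq\cF_i$ has total deficit $d$, then
$|W_i\cap V(M)|=c_i|M|-d$. Provided that $|M|\le\gamma n$,
inequality~\eqref{eq:extend} becomes
\begin{equation}\label{eq:lower}
 \nu(H_i)\ge\floor{\frac{|W_i|+d}{c_i}}.
\end{equation}
No matching in $\cF_i$ has $\floor{\gamma n}$ edges. Indeed, such a
matching would have $d\ge\floor{\gamma n}$, and then
\eqref{eq:sizes} and~\eqref{eq:lower} would give
\[
 \nu(H_i)\ge\frac nL+\frac{\gamma n}{r}-O(\gamma^2n)
 >(1+\gamma^3)\frac nL.
\]
Thus~\eqref{eq:lower} applies to every matching in $\cF_i$, including
one with $d=d_i$. The reverse inequality is~\eqref{eq:upper}.
\end{proof}

\subsection{Extremal colourings and stability}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If~\eqref{eq:normal} holds, then~\eqref{eq:upper} gives
$\nu(H_i)\le m-1=k$ for all $i$. By~\eqref{eq:AFL}, the colouring is
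extremal, for any $n\ge r$.

Conversely, an extremal colouring of large order satisfies the
hypotheses of Theorem~\ref{thm:formula}. For the resulting vector
and partition, $\nu(H_i)\le m-1$ says that $|W_i|+d_i\le c_im-1$.
The integers $s_i=c_im-1-|W_i|$ therefore satisfy $s_i\ge d_i\ge0$,
and their sum is $Lm-q-n=D$.

Finally, every deficit is at least one, so any $s_i+1$ disjoint edges
of $\cF_i$ already have total deficit above $s_i$. Larger matchings
need not be tested, and $s_i+1\le D+1\le L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Take $\mu\le\mu_0$ and $n\ge n_1$, and write $\max_i\nu(H_i)=k+t$.
Theorem~\ref{thm:formula} gives $c$ and $W_1,\ldots,W_q$ with
\[
 |W_i|+d_i\le c_im-1+c_it\qquad(i\in[q]).
\]
Summing over $i$ gives $\sum_id_i\le D+Lt$. In particular $t\ge0$,
since $D<L$. Each $W_i$ exceeds its capacity by at most $c_it$, and
the capacities add up to at least $n$. Moving at most $Lt$ vertices
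therefore produces a partition that respects all capacities.

Let $Z$ consist of the moved vertices together with the vertices of
a maximal matching in each $\cF_i$. Such a matching has at most $d_i$
edges, so
\[
 |Z|\le Lt+r(D+Lt)\le(r+1)L(t+1).
\]
An edge that avoids $Z$ lies in no $\cF_i$ and contains no moved
vertex, so it is not violating for the new partition. Giving an
eligible colour to every edge that meets $Z$ thus yields a threshold
colouring. Since $Lk\ge n-L$, we have $Lt\le\mu n+L$, and hence
\[
 \dist(\chi,\cE_{r,q}(V))\le|Z|\,n^{r-1}
 \le(r+1)(\mu n+2L)\,n^{r-1}.
\]
This is at most $\eps n^r$ when $\mu=\min\{\mu_0,\eps/(2r+2)\}$ and
$n\ge\max\{n_1,4(r+1)L/\eps\}$.
\end{proof}

\section*{Usage of AI tools}
This paper, including its proofs, was written by an AI system.

\end{document}
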